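# Asymptotic completeness for the weak decay of W bosons with massless neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarez and Faupin proved asymptotic completeness for a cut-off model of $W^\pm$ decay with massless neutrinos, at small coupling and after discarding two of the four interaction terms. We prove it for the full interaction and every coupling constant, under a condition weaker than the one they use for unitary equivalence with the free Hamiltonian. For their truncated model we remove the smallness of the coupling with no additional hypothesis. For the full model without any infrared regularisation, we prove completeness and unitary equivalence at small coupling. No Mourre estimate is used.

## 1. Model and results

### 1.1 The model

There are fourteen species $\sigma$: six charged leptons (fields $b$), six neutrinos (fields $c$) and two bosons $W^\pm$ (fields $a$). Species $\sigma$ has one-particle space $\mathfrak h_\sigma=L^2(\mathbb R^3;\mathbb C^{n_\sigma})$ and energy $\omega=\sqrt{p^2+m_\sigma^2}$. The charged leptons and the bosons are massive. **Each neutrino mass may be zero or positive.** Let $m_*$ be the smallest positive mass and $m^*$ the largest mass.

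Put $\mathfrak h=\bigoplus_\sigma\mathfrak h_\sigma$. The Hilbert space $\mathcal H=\mathcal F(\mathfrak h)$ is the tensor product of the bosonic and fermionic Fock spaces, with vacuum $\Omega_0$. As in [AF], $H=H_0+gH_I$, where $H_0=d\Gamma(\omega)$ and

$$
H_I=\sum_{l=1}^3\sum_{\epsilon=\pm}\int\Big(G^{(1)}_{l,\epsilon}\,b^*_{l,\epsilon}c^*_{l,-\epsilon}a_\epsilon+G^{(2)}_{l,\epsilon}\,b^*_{l,-\epsilon}c^*_{l,\epsilon}a^*_\epsilon+G^{(3)}_{l,\epsilon}\,b^*_{l,-\epsilon}c_{l,-\epsilon}a^*_\epsilon+G^{(4)}_{l,\epsilon}\,b^*_{l,\epsilon}c_{l,\epsilon}a_\epsilon\Big)+\text{h.c.}
$$

The kernels are square integrable functions of the three momentum and spin variables. For every real $g$, $H$ is self-adjoint on $D(H_0)$ and bounded below [AF, Theorem 2.1]. Set $E=\inf\operatorname{spec}H$.

Write $d^\#$ for any creation or annihilation operator. The asymptotic fields are

$$d^{\pm\#}(f)=\lim_{t\to\pm\infty}e^{itH}d^\#(e^{-it\omega}f)e^{-itH}.$$

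Let $\mathcal K^\pm$ be the common kernel of the annihilators $d^\pm(f)$. The wave operators $\Omega^\pm:\mathcal K^\pm\otimes\mathcal H\to\mathcal H$ are defined by

$$\Omega^\pm\big(\varphi\otimes d^*(f_1)\cdots d^*(f_k)\Omega_0\big)=d^{\pm*}(f_1)\cdots d^{\pm*}(f_k)\varphi .$$

*Asymptotic completeness* (AC) means that $\Omega^\pm$ are unitary and $\mathcal K^\pm=\mathcal H_{\rm pp}(H)$.

### 1.2 Previous results

The best result I know for this model is [AF, Theorem 1.1]. It assumes $G\in H^{1+\mu}(\mathbb R^9)$ for some $\mu>0$, and proves the following.

1. If all neutrinos are massive, AC holds for every $g$.
2. If the neutrinos are massless, AC holds provided that $G^{(3)}=G^{(4)}=0$, $|g|$ is small, and a further weighted derivative condition holds.
3. In both settings, $H-E$ is unitarily equivalent to $H_0$ for small $|g|$ if also $b_{(i)}G,\ b_{(i)}b_{(i')}G\in L^2$. Here $b_{(i)}$ is the closure of the generator of energy translations in the $i$th variable.

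The truncation in item 2 makes $N_{\rm neut}-N_{\rm lept}$ a conserved quantity, which bounds the number of neutrinos. The full model has no such conservation law.

Among related models, AC is known for massive Pauli–Fierz systems [DG, Am]. It is also known for the massless spin-boson model at small coupling [DGK, FS], where the proofs rest on a uniform photon number bound. Small local perturbations of a free Fermi gas are treated in [BM].

### 1.3 Hypotheses

The map $(Uf)(\omega,\theta)=(|p|\omega)^{1/2}f(|p|\theta)$ identifies $\mathfrak h_\sigma$ with $L^2((m_\sigma,\infty);\mathfrak k_\sigma)$, where $\mathfrak k_\sigma=L^2(S^2;\mathbb C^{n_\sigma})$. Extending by zero gives

$$\mathfrak h\subset\hat{\mathfrak h}:=\bigoplus_\sigma L^2(\mathbb R,d\omega;\mathfrak k_\sigma),\qquad \mathcal H\subset\mathcal F(\hat{\mathfrak h}).$$

On $\hat{\mathfrak h}$ let $y=i\partial_\omega$, so that $e^{it\omega}ye^{-it\omega}=y+t$. All one-particle operators below are direct sums over the species, and each test function or basis vector belongs to a single species. Let $Z_0$ and $Z_M$ be the projections onto the massless and the massive species.

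For a bounded operator $B$ on $\hat{\mathfrak h}$ define

$$\|B\|_G=\sum_K\sum_{i=1}^3\|B_iK\|_{L^2},\qquad \tau_B(R)=\int_R^\infty\|1_{|y|>r}B\|_G\,dr .$$

Here $K$ runs over the kernels and their complex conjugates, and $B_i$ is $B$ acting in the $i$th variable. Call $Z$ *regular* if it is a bounded function of $\omega$ on each species and $\tau_Z(0)<\infty$.

- **(H1)** $\tau_1(0)<\infty$.
- **(H2)** $Z_0$ is regular, and so is $\zeta(\omega)$ on a massive species $\sigma$ whenever $\zeta\in C_c^\infty((m_\sigma,\infty))$.
- **(H3)** For some $s>1$, each kernel has the form $\sum_\alpha\lambda_\alpha f^1_\alpha\otimes f^2_\alpha\otimes f^3_\alpha$, with $\|f^i_\alpha\|_{H^s(\mathbb R^3)}\le1$ and $\sum|\lambda_\alpha|<\infty$. Let $\Lambda$ be the sum of all the $|\lambda_\alpha|$, over the kernels and their conjugates.

Each of (H1), (H3) and $G\in H^{1+\mu}(\mathbb R^9)$ implies (H2), by Lemma 12.

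### 1.4 New results

**Theorem 1.** *Assume (H1). Then AC holds for the full interaction and every $g\in\mathbb R$. If $|g|\tau_1(0)\le1/3$, then $H-E$ is unitarily equivalent to $H_0$.*

**Theorem 2.** *Assume (H2), for instance $G\in H^{1+\mu}(\mathbb R^9)$. For every $g\in\mathbb R$:*

1. *$\mathcal K^\pm=\mathcal H_{\rm pp}(H)$.*
2. *$\operatorname{Ran}1_{(-\infty,E+m_*)}(H)\subset\operatorname{Ran}\Omega^\pm$. In particular $H$ has an eigenvector.*
3. *AC holds if $G^{(3)}=G^{(4)}=0$, or if all masses are positive.*

**Theorem 3.** *There is an absolute constant $c_0>0$ with the following property. If (H3) holds and $|g|(1+m^*)\Lambda\le c_0$, then AC holds for the full interaction, and $H-E$ is unitarily equivalent to $H_0$.*

**Comparison with [AF].** The operator $y$ extends $b_{(i)}$. The condition in item 3 of §1.2 therefore gives $y_i^2K\in L^2$, which implies (H1). So Theorem 1 removes both the truncation and the smallness of $g$ from the completeness statement, under a weaker condition than that one. Theorem 2(3) removes the smallness of $g$ and the weighted condition from item 2.

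The cut-off kernels of [AF] are finite sums of terms

$$f_1(p_1)f_2(p_2)f_3(p_3)\,\delta_n(\pm p_1\pm p_2\pm p_3),$$

with $\delta_n\in C_c^\infty$ and compactly supported $f_i$. Suppose $|\partial^\beta f_i|\le C_\beta|p|^{\nu_i-|\beta|}$. The case $\nu_i=0$ is that of no infrared regularisation.

- (H1) holds if $\nu_i>-1/2$ for massless and $\nu_i>1/2$ for massive particles. Indeed, the piece at $|p_i|\sim\delta$ satisfies $\|\langle y_i/\ell\rangle^2K_\delta\|\le C\delta^{\nu_i+3/2}$, with $\ell=\delta^{-1}$ and $\ell=\delta^{-2}$ respectively. It thus contributes $O(\ell\delta^{\nu_i+3/2})$ to $\tau_1(0)$. For unitary equivalence, [AF] asks for $\nu_i>5/2$ in the massive variables.
- (H3) holds if all $\nu_i>-1/2$. Then $f_i\in H^s$ for some $s>1$, and one expands $\delta_n$ in a Fourier series on a large cube. So Theorems 2 and 3 cover $\nu_i=0$.

**What remains open.** For the full interaction with massless neutrinos, large $g$ and kernels violating (H1), I do not prove that $\Omega^\pm$ are onto above the energy $E+m_*$.

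**Method and credit.** The key estimate, Lemma 8, is a Cook estimate that is uniform over the whole unit ball of the algebra of outgoing particles. It does not depend on how many particles have been emitted, and so it replaces the number bound. We combine it with local compactness and a RAGE-type argument.

The translation representation is that of Lax and Phillips, and the enlarged Fock space follows [JP, Gé]. Deriving completeness from local relaxation goes back to [HS, DGK], where a number bound is also used. Theorem 3 is in the spirit of [BM], but uses a contraction based on the Yang–Feldman equation instead of a series expansion.

## 2. Preliminaries

We assume (H2) through Section 5. We treat $t\to+\infty$ only, because complex conjugation reverses time and preserves all hypotheses. Write

$$V=gH_I,\quad \psi_t=e^{-itH}\psi,\quad f_t=e^{-it\omega}f,\quad \|\psi\|_H=\|(H+i)\psi\|,\quad N_M=d\Gamma(Z_M).$$

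The following are $N_\tau$ estimates in the sense of Glimm and Jaffe.

**Lemma 4.** *On $\mathcal F(\hat{\mathfrak h})$, a monomial $T=\int K\,b^\#c^\#a^\#$ satisfies $\|T\psi\|\le\|K\|\|(N_M+1)\psi\|$. If one of the three factors is omitted, then $\|T\psi\|\le\|K\|\|(N_M+1)^{1/2}\psi\|$.*

*Proof.* Let $d$ be $a$ or $b$, with number operator $N_d$. Let $(e_j)$ be orthonormal, and let $T_j$ be bounded operators built from the other types of fields. Cauchy–Schwarz gives

$$\Big\|\sum_jT_jd^\#(e_j)\psi\Big\|\le\Big(\sum_j\|T_j\|^2\Big)^{1/2}\|(N_d+1)^{1/2}\psi\|$$

for annihilators. Taking adjoints on each $N_d$-sector gives it for creators. For two factors, take the $T_j$ to be Fermi fields. For three factors, take $d=a$ and let $T_j$ be a quadratic monomial times $(N_{\rm lept}+1)^{-1/2}$. ∎

On $\mathcal H$ we have $N_M\le H_0/m_*$. Hence

$$\sup_t\big(\|H_0\psi_t\|+\|(N_M+1)\psi_t\|\big)\le C\|\psi\|_H. \tag{1}$$

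Put $J(f)=[d(f),V]$. This is $g$ times a sum of quadratic monomials, whose kernels are contractions of $f$ with a creation variable of some $K$. For $\psi\in D(H)$,

$$e^{itH}d(f_t)\psi_t=d(f)\psi-i\int_0^te^{irH}J(f_r)\psi_r\,dr. \tag{2}$$

This follows by weak differentiation for $f\in D(\omega)$, and then by continuity. On $\mathcal H$, the operator $d(f)$ depends only on the component of $f$ in $\mathfrak h$. So we may allow $f\in\hat{\mathfrak h}$ in (2), and we use the same convention for $d^+(f)$.

Let $f\in C_c^\infty((m_\sigma,\infty);\mathfrak k_\sigma)$, and choose a regular $Z$ with $0\le Z\le1$ and $Zf=f$. The contraction of $f_r$ with $K$ has norm at most

$$\|1_{|y|\le r/2}f_r\|\,\|K\|+\|f\|\,\|1_{|y|>r/2}Z\|_G,$$

which is integrable over $r>0$. This integrability and (1) are the inputs of the standard Cook construction ([DG, §5], [Am], [AF, §5.1 and Appendix C]). It yields the following facts.

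- The limits $d^{+\#}(f)$ exist on $D(H)$ for all $f\in\mathfrak h$, and $\|d^{+\#}(f)\psi\|\le C\|f\|\|\psi\|_H$.
- The Fermi fields and the Weyl operators converge strongly. The limits are commuting representations of the CAR and the regular CCR, with fields $d^{+\#}(f)$.
- $\mathcal K^+$ is closed and reduces $H$. The operator $\Omega^+$ is an isometry intertwining $H\otimes1+1\otimes H_0$ with $H$.
- If a closed subspace $\mathcal L\subset\mathcal K^+$ reduces $H$, then $\Omega^+(\mathcal L\otimes\mathcal H)$ reduces $H$ and the asymptotic fields.

The definition also gives

$$d^+(f)\psi_t=e^{-itH}d^+(f_{-t})\psi. \tag{3}$$

**Lemma 5.** *For $\psi\in D(H)$ and every $f$, $d^+(f)\psi_t\to0$ as $t\to\infty$. In particular $\mathcal H_{\rm pp}\subset\mathcal K^+$.*

*Proof.* For orthonormal $e_j\in\mathfrak h\cap D(\omega^{1/2})$,

$$\sum_j\|d^+(\omega^{1/2}e_j)\psi\|^2\le\sup_t\langle\psi_t,H_0\psi_t\rangle<\infty .$$

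So $h\mapsto d^+(\omega^{1/2}h)\psi$ extends to a Hilbert–Schmidt map. Since $h_{-t}\to0$ weakly, (3) proves the claim for $f=\omega^{1/2}h$. Such $f$ are dense in $\mathfrak h$. For an eigenvector $\psi$, the norm $\|d^+(f)\psi_t\|$ is constant, hence zero. ∎

For an orthonormal basis $(e_j)$ of $\hat{\mathfrak h}$, set

$$\rho(B,\psi)=\Big(\sum_j\|d(B^*e_j)\psi\|^2\Big)^{1/2}=\|d\Gamma(B^*B)^{1/2}\psi\|\in[0,\infty].$$

Define $\rho^+$ by the same sum with $d^+$. Both are subadditive in $B$ and increasing in $B^*B$. For an orthogonal projection $B$,

$$\|\psi-\Gamma(1-B)\psi\|\le\rho(B,\psi). \tag{4}$$

**Lemma 6.** *Let $\psi\in D(H)$ and $\gamma_\psi=|g|\sup_t\|(N_M+1)^{1/2}\psi_t\|$. For $t\ge0$,*

$$\rho(B,\psi_t)\le\rho(Be^{-it\omega},\psi)+\gamma_\psi\int_0^t\|Be^{-ir\omega}\|_G\,dr, \tag{5}$$

$$\rho(B,\psi_t)\le\rho^+(B,\psi_t)+\gamma_\psi\int_0^\infty\|Be^{ir\omega}\|_G\,dr. \tag{6}$$

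*Proof.* Applying (2) to $\psi_t$, backwards and forwards in time, gives

$$d(f)\psi_t=e^{-itH}d(f_{-t})\psi-i\int_0^te^{-irH}J(f_{-r})\psi_{t-r}\,dr \tag{7}$$

and $d(f)\psi_t=d^+(f)\psi_t+i\int_0^\infty e^{irH}J(f_r)\psi_{t+r}\,dr$. By Lemma 4,

$$\Big(\sum_j\|J(B^*e_j)\psi_s\|^2\Big)^{1/2}\le\gamma_\psi\|B\|_G$$

for all $B$ and $s$. Put $f=B^*e_j$ in the two identities and apply Minkowski's inequality. ∎

## 3. Every state locally overlaps a bound state

### 3.1 Local compactness

**Lemma 7.** *Let $Z$ be regular, let $\psi\in D(H)$ satisfy $\rho(Z,\psi)<\infty$, and let $\varepsilon>0$. There are $R_0>0$ and a finite-rank projection $Q\le1_{y<R_0}$ such that*

$$\limsup_{t\to\infty}\rho\big((1_{y<R}-Q)Z,\psi_t\big)\le\varepsilon\qquad\text{for all }R\in[R_0,\infty).$$

*If $\rho^+(Z,\psi)=0$, this also holds for $R=\infty$.*

*Proof.* Let $I\subset(-\infty,R)$ be an interval, with $R<\infty$. Choose finite-rank projections $Q_k\uparrow1_I(y)$, and apply (5) to $B_k=(1_I(y)-Q_k)Z$.

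The first term is at most $\rho(1_{y<R-t}Z,\psi)$, which tends to $0$ as $t\to\infty$. The integrand tends to $0$ as $k\to\infty$. It is dominated by $\|1_{y<R-r}Z\|_G$, which is integrable over $r>0$. Therefore

$$\lim_k\limsup_t\rho(B_k,\psi_t)=0. \tag{8}$$

Choose $R_0$ with $\gamma_\psi\tau_Z(R_0)\le\varepsilon/2$. By (8) for $I=(-\infty,R_0)$, there is a $Q$ with $\limsup_t\rho((1_{y<R_0}-Q)Z,\psi_t)\le\varepsilon/2$.

Now take $I=[R_0,R)$. Lemma 5 gives $\rho^+(Q_kZ,\psi_t)\to0$ for each $k$. By (6),

$$\limsup_t\rho(Q_kZ,\psi_t)\le\gamma_\psi\tau_Z(R_0)\le\varepsilon/2 .$$

Together with (8), this gives $\limsup_t\rho(1_I(y)Z,\psi_t)\le\varepsilon/2$, and the first claim follows.

If $\rho^+(Z,\psi)=0$, then $\rho^+(Z,\psi_t)=0$ by (3). In that case apply (6) directly to $1_{y\ge R_0}Z$. ∎

### 3.2 A uniform Cook estimate

For a projection $P$ on $\hat{\mathfrak h}$, we use the factorisation

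$$\mathcal F(\hat{\mathfrak h})=\mathcal F(P\hat{\mathfrak h})\otimes\mathcal F((1-P)\hat{\mathfrak h}).$$

Fields with test function in $P\hat{\mathfrak h}$ become $d^\#\otimes1$. The remaining Bose fields become $1\otimes d^\#$. The remaining Fermi fields become $(-1)^{N_F}\otimes d^\#$, where $N_F$ counts fermions.

Let $\mathfrak M(P)=\mathcal B(\mathcal F(P\hat{\mathfrak h}))\otimes1$. This is the von Neumann algebra generated by the Fermi fields and Weyl operators over $P\hat{\mathfrak h}$, so it increases with $P$. Put

$$P(s)=e^{-is\omega}Pe^{is\omega},\qquad A(s)=e^{-isd\Gamma(\omega)}Ae^{isd\Gamma(\omega)}.$$

If $A\in\mathfrak M(P)$, then $A(s)\in\mathfrak M(P(s))$.

**Lemma 8.** *For $\psi,u\in D(H)$, $A\in\mathfrak M(P)$ and $s\ge0$,*

$$\big|\langle\psi_s,A(s)u_s\rangle-\langle\psi,Au\rangle\big|\le C\|A\|\,\|\psi\|_H\|u\|_H\int_0^s\|P(r)\|_G\,dr,$$

*where $C$ depends only on $H$.*

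*Proof.* The vector $e^{irH_0}\psi_r$ has derivative $-ie^{irH_0}V\psi_r$, and likewise for $u$. Hence

$$\frac d{dr}\langle\psi_r,A(r)u_r\rangle=i\langle V\psi_r,A(r)u_r\rangle-i\langle\psi_r,A(r)Vu_r\rangle. \tag{9}$$

Extend $V$ to $\mathcal F(\hat{\mathfrak h})$ by the same formula. Define $V'$ by projecting the test function of every field in $V$ with $1-P(r)$.

The operator $V'$ is symmetric and even in the Fermi fields. It therefore acts on the second factor only, in the factorisation associated with $P(r)$. It is bounded relative to $1\otimes(N_M+1)$, and $A(r)$ preserves the domain of that operator. So the right side of (9) vanishes when $V$ is replaced by $V'$.

We may thus replace $V$ by $V-V'$ in (9). Lemma 4 gives

$$\|(V-V')\chi\|\le C\|P(r)\|_G\|(N_M+1)\chi\|.$$

Now use (1) and integrate. ∎

### 3.3 Conditional amplitudes

We define projections onto outgoing massless particles and slow massive particles:

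$$O_n=1_{y>n}Z_0,\qquad S_n=\bigoplus_{m_\sigma>0}1_{(m_\sigma,m_\sigma+1/n)}(\omega),\qquad P_n=O_n+S_n .$$

Then $O_n(s)=O_{n+s}$ and $S_n(s)=S_n$. Also $P_n\downarrow0$ strongly, so $\|P_n\|_G\to0$.

For $u\in\mathcal F(\hat{\mathfrak h})$, write $\Gamma(1-P_n)u=\Omega_0\otimes u^{(n)}$. Then $\varepsilon_n(u):=\|u-\Omega_0\otimes u^{(n)}\|\to0$. Define

$$C_n(u)=1\otimes\langle u^{(n)}|\ :\ \mathcal F(\hat{\mathfrak h})\to\mathcal F(P_n\hat{\mathfrak h}).$$

Let $P\le P_n$ and let $w\in\mathcal F(P\hat{\mathfrak h})$ be a unit vector. The operator $A_w=|w\rangle\langle\Omega_0|\otimes1\in\mathfrak M(P)$ has norm one and maps $\Omega_0\otimes u^{(n)}$ to $w\otimes u^{(n)}$. So for unit vectors $\chi$,

$$|\langle C_n(u)\chi,w\rangle|\le|\langle\chi,A_wu\rangle|+\varepsilon_n(u). \tag{10}$$

Conversely, for every contraction $A\in\mathfrak M(P_n)$,

$$|\langle\chi,Au\rangle|\le\|C_n(u)\chi\|+\varepsilon_n(u). \tag{11}$$

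Fix a Banach limit $\mathfrak m$ on the bounded continuous functions of $t\ge0$. It is a positive, linear, shift-invariant functional lying between $\liminf$ and $\limsup$. Given a unit vector $\psi$, put

$$q_n(u)=\mathfrak m\big(\|C_n(u)\psi_t\|^2\big)^{1/2},\qquad q(u)=\limsup_nq_n(u).$$

Then $q$ is a seminorm on $\mathcal F(\hat{\mathfrak h})$, and $q(u)\le\|u\|$.

**Proposition 9.** *Let $\psi\in D(H)$ be a unit vector with $\rho^+(Z_M,\psi)=0$. Then $q(\varphi)>0$ for some eigenvector $\varphi$ of $H$.*

*Proof.* We show that $q\ne0$, while $q$ vanishes on $\mathcal H^\perp$ and on $\mathcal H_{\rm c}(H)$.

**Step 1: $q\ne0$.** Let $\varepsilon=1/12$.

We first treat the massive particles. The numbers $\mathfrak m(\rho(S_n,\psi_t)^2)$ are finite and decreasing in $n$. So there is a $k$ such that

$$\mathfrak m\big(\rho(S_k-S_n,\psi_t)^2\big)\le\varepsilon^2\qquad(n\ge k).$$

By (1), choose $L>m^*+1$ with $\rho(1_{\omega>L}Z_M,\psi_t)\le\varepsilon$ for all $t$.

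Let $Z=\bigoplus_{m_\sigma>0}\zeta_\sigma(\omega)$, where $\zeta_\sigma\in C_c^\infty((m_\sigma+\frac1{2k},\infty))$, $0\le\zeta_\sigma\le1$, and $\zeta_\sigma=1$ on $[m_\sigma+\frac1k,L]$. Since $\psi_t$ has no particles outside $\mathfrak h$,

$$\mathfrak m\big(\rho(Z_M-S_n-Z,\psi_t)^2\big)\le2\varepsilon^2\qquad(n\ge2k).$$

Lemma 7 with $R=\infty$ gives a finite-rank projection $Q'$ with $\limsup_t\rho((1-Q')Z,\psi_t)\le\varepsilon$. Let $Q_M$ project onto $(Z_M-S_{2k})\operatorname{Ran}Q'$. Since $(Z_M-S_{2k})Z=Z$, we have $\|(1-Q_M)Zf\|\le\|(1-Q')Zf\|$ for all $f$. For $n\ge2k$ we have $Q_M\le Z_M-S_n$, and therefore

$$\mathfrak m\big(\rho(Z_M-S_n-Q_M,\psi_t)^2\big)^{1/2}\le3\varepsilon. \tag{12}$$

For the massless particles, choose $\psi'\in D(H)\cap D(N)$ with $\|\psi-\psi'\|\le\varepsilon$. Lemma 7 gives a finite-rank projection $Q_0$ such that, for all large $n$, $Q_0\le Z_0-O_n$ and

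$$\limsup_t\rho(Z_0-O_n-Q_0,\psi'_t)\le\varepsilon. \tag{13}$$

Put $Q=Q_0+Q_M$, and choose $L'$ with $\|1_{N_W>L'}\psi_t\|\le\varepsilon$ for all $t$. By (4), (12) and (13),

$$\mathfrak m\big(\|\Gamma(P_n+Q)1_{N_W\le L'}\psi_t\|^2\big)^{1/2}\ge1-6\varepsilon=\tfrac12 .$$

The vectors of $\mathcal F(Q\hat{\mathfrak h})$ with at most $L'$ bosons form a finite-dimensional space, independent of $n$. Let $u^1,\dots,u^p$ be an orthonormal basis of it. Then

$$\sum_iC_n(u^i)^*C_n(u^i)\ge\Gamma(P_n+Q)1_{N_W\le L'} .$$

Thus $\sum_iq_n(u^i)^2\ge1/4$ for all large $n$, and $q\ne0$.

**Step 2: $q=0$ on $\mathcal H^\perp$.** The vectors $d^*(f)v$, with $f\perp\mathfrak h$ and $v$ a finite-particle vector, are total in $\mathcal H^\perp$. Since $d(f)\psi_t=0$,

$$\|C_n(d^*(f)v)\psi_t\|=\|C_n(v)\,d((1-P_n)f)\psi_t\|\le\|v\|\,\|d(P_nf)\psi_t\|\le C\|P_nf\|.$$

The right side tends to $0$.

**Step 3: $q=0$ on $\mathcal H_{\rm c}(H)$.** Let $u\in\mathcal H_{\rm c}(H)\cap D(H)$ be a unit vector, and fix $s\ge0$. Apply (10), Lemma 8 and (11) in turn, using $P_n(r)\le P_n$ for $r\ge0$. This gives

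$$\|C_n(u)\psi_t\|\le\|C_n(u_s)\psi_{t+s}\|+\varepsilon_n(u)+\varepsilon_n(u_s)+Cs\|P_n\|_G .$$

Hence $q_n(u)\le q_n(u_s)+o(1)$ as $n\to\infty$.

By Wiener's theorem, $\langle u,u_s\rangle\to0$ outside a set of density zero. So for any $k$ we can choose $s_1,\dots,s_k\ge0$ inductively such that the Gram matrix of the $u_{s_j}$ has norm at most $2$. Then

$$\sum_jC_n(u_{s_j})^*C_n(u_{s_j})=1\otimes\sum_j|u_{s_j}^{(n)}\rangle\langle u_{s_j}^{(n)}|\le2 .$$

Therefore $\min_jq_n(u_{s_j})\le\sqrt{2/k}$ for every $n$. It follows that $q(u)\le\sqrt{2/k}$ for every $k$, so $q(u)=0$. ∎

## 4. Proofs of Theorems 1 and 2

### 4.1 Proof of Theorem 2(1)

By Lemma 5, it suffices to show that $\mathcal K^+\cap\mathcal H_{\rm c}(H)=0$. This space reduces $H$. If it is nonzero, it contains a unit vector $\psi\in D(H)$. Let $H\varphi=e\varphi$ with $\|\varphi\|=1$. We show that $q(\varphi)=0$, contradicting Proposition 9.

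Decompose $C_n(\varphi)\psi_t$ according to the number of particles of each species. By (6), the part containing a massless particle has norm at most

$$\rho(O_n,\psi_t)\le\gamma_\psi\tau_{Z_0}(n),$$

which tends to $0$. By (1), the part with more than $L$ massive particles has norm at most $C/L$.

Finitely many components remain, and their number is independent of $n$. Fix one of them, with total rest mass $M$, and let $w\in\mathcal F(S_n\hat{\mathfrak h})$ be a unit vector in it. Then $\|A_w(s)-e^{-isM}A_w\|\le sL/n$. Lemma 8 gives

$$\big|\langle\psi_t,A_w\varphi\rangle-\langle e^{-is(H-e-M)}\psi_t,A_w\varphi\rangle\big|\le s\big(C\|S_n\|_G+L/n\big).$$

Averaging over $s\in[0,T]$, we get

$$\limsup_n\ \sup_{t,w}|\langle\psi_t,A_w\varphi\rangle|\le\Big\|\frac1T\int_0^Te^{-is(H-e-M)}\psi\,ds\Big\| .$$

The right side tends to $0$ as $T\to\infty$, because $\psi\in\mathcal H_{\rm c}(H)$. By (10), $q(\varphi)\le C/L$. Since $L$ is arbitrary, $q(\varphi)=0$. ∎

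### 4.2 The complement of the scattering states

Let $\mathcal N=(\operatorname{Ran}\Omega^+)^\perp$. It reduces $H$ and the asymptotic fields.

**Proposition 10.** *There is no unit vector $\psi\in\mathcal N\cap D(H)$ satisfying $\rho^+(Z_M,\psi)=0$ and*

$$\lim_n\limsup_t\rho(S_n,\psi_t)=0. \tag{14}$$

*Proof.* Suppose $\psi$ is such a vector, and let $\varphi$ be a normalised eigenvector.

Let $A$ be a normal-ordered monomial in the Fermi fields over $O_n\hat{\mathfrak h}$. Between vectors of $\mathcal H$, each test function in $A$ may be replaced by its component in $\mathfrak h$. Let $A^+$ be the resulting monomial in the asymptotic fields. Since $A^+\varphi\in\operatorname{Ran}\Omega^+$ and $\psi_t\in\mathcal N$,

$$\lim_{s\to\infty}\langle\psi_{t+s},A(s)\varphi_s\rangle=\langle\psi_t,A^+\varphi\rangle=0 .$$

By normal ordering, this limit vanishes for every polynomial $A$ in these fields. Lemma 8, with $s\to\infty$, gives

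$$|\langle\psi_t,A\varphi\rangle|\le C\|A\|\,\tau_{Z_0}(n),$$

where $C$ is independent of $t$, $n$ and $A$. By Kaplansky's density theorem, this bound holds for all $A\in\mathfrak M(O_n)$.

Apply the bound to $A_w$ and use (10). The part of $C_n(\varphi)\psi_t$ without massive particles has norm at most $C\tau_{Z_0}(n)+\varepsilon_n(\varphi)$. The remaining part has norm at most $\rho(S_n,\psi_t)$. By (14), $q(\varphi)=0$. This contradicts Proposition 9. ∎

**Lemma 11.** *Suppose $\mathcal N\ne0$, and let $\lambda=\inf\operatorname{spec}(H|_{\mathcal N})$. Every $\psi\in\mathcal N$ with spectral support in $[\lambda,\lambda+m_*/2]$ satisfies $\rho^+(Z_M,\psi)=0$.*

*Proof.* Let $(e_j)$ be an orthonormal basis of $Z_M\mathfrak h$. By (1), the map $X^+\psi=\sum_je_j\otimes d^+(e_j)\psi$ is bounded from $\mathcal N\cap D(H)$, with the graph norm, to $Z_M\mathfrak h\otimes\mathcal N$.

By (3), $X^+e^{-itH}=e^{-it(\omega+H)}X^+$. Hence $X^+\chi(H)=\chi(\omega+H)X^+$ for $\chi\in C_c^\infty(\mathbb R)$. On the target space, $\omega+H\ge\lambda+m_*$. Choosing $\chi=1$ on $[\lambda,\lambda+m_*/2]$ and $\chi=0$ on $[\lambda+m_*,\infty)$ gives $X^+\psi=0$. ∎

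### 4.3 Proof of Theorem 1

Suppose $\mathcal N\ne0$, and take a unit vector $\psi$ as in Lemma 11. Under (H1), $Z_M$ is regular. For each $\varepsilon>0$, Lemma 7 with $R=\infty$ gives a finite-rank $Q$ such that

$$\limsup_t\rho(S_n,\psi_t)\le\|S_nQ\|\sup_t\|N_M^{1/2}\psi_t\|+\varepsilon .$$

Since $\|S_nQ\|\to0$, (14) holds. This contradicts Proposition 10. Thus $\Omega^+$ is unitary, and Theorem 2(1) completes the proof of AC.

Now let $|g|\tau_1(0)\le1/3$, and let $\varphi$ be a normalised eigenvector. By (6) and Lemma 5, $\rho(1_{y>0},\varphi)\le\gamma_\varphi\tau_1(0)$. Time reversal gives the same bound for $1_{y<0}$. So $x=\|N^{1/2}\varphi\|^2$ is finite, and

$$x\le2\gamma_\varphi^2\tau_1(0)^2\le\tfrac29(1+x).$$

Thus $x\le2/7$, and $|\langle\Omega_0,\varphi\rangle|^2\ge5/7$. Two orthonormal vectors cannot both have this property, so $\dim\mathcal H_{\rm pp}=1$. If $e$ is the eigenvalue, AC makes $H$ unitarily equivalent to $e+H_0$. Hence $e=E$. ∎

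### 4.4 Proof of Theorem 2(2)

Suppose $\mathcal N\neq0$ and $\lambda<E+m_*$. Take a unit vector $\psi$ as in Lemma 11, with spectral support in a compact subset of $(-\infty,E+m_*)$. Choose $\chi\in C_c^\infty((-\infty,E+m_*))$ with $\chi(H)\psi=\psi$.

Put $X_n\psi=\sum_je_j\otimes d(e_j)\psi$, where $(e_j)$ is an orthonormal basis of $S_n\mathfrak h$. By (7), which holds for both signs of time,

$$\|X_n\psi_{t+s}-e^{-is(\omega+H)}X_n\psi_t\|\le\gamma_\psi|s|\,\|S_n\|_G .$$

Integrate against the Fourier transform of $\chi$. Since $\chi(\omega+H)=0$ on $S_n\mathfrak h\otimes\mathcal H$, we obtain

$$\rho(S_n,\psi_t)=\|X_n\psi_t\|\le C\|S_n\|_G$$

uniformly in $t$. This gives (14), contradicting Proposition 10.

Hence $H\ge E+m_*$ on $\mathcal N$, which proves the inclusion. In particular $\mathcal K^+=\mathcal H_{\rm pp}$ is nonzero. ∎

### 4.5 Proof of Theorem 2(3)

Suppose $\mathcal N\ne0$. Let $\mathcal L\subset\mathcal N$ be the common kernel of the massive asymptotic annihilators. It is closed, invariant under the massless asymptotic fields, and nonzero by Lemma 11.

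It suffices to find a nonzero vector in $\mathcal L\cap\mathcal K^+$, since this contradicts $\mathcal K^+\subset\operatorname{Ran}\Omega^+$. If all masses are positive, then $\mathcal L\subset\mathcal K^+$ and we are done.

Suppose $G^{(3)}=G^{(4)}=0$. Then $N_{\rm neut}-N_{\rm lept}$ is conserved. Let $(e_j)$ be an orthonormal basis of $Z_0\mathfrak h$. By (1), for $\psi$ in the dense set $D(H)\cap D(N)$,

$$\sum_j\|c^+(e_j)\psi\|^2\le\sup_t\langle\psi_t,N_{\rm neut}\psi_t\rangle<\infty .$$

So the joint spectral measure of the commuting projections $\pi_j=c^{+*}(e_j)c^+(e_j)$ is carried by the countable set of finite configurations. Given $0\ne\psi\in\mathcal L$, there is therefore a finite set $I$ such that

$$\psi'=\prod_{j\in I}\pi_j\prod_{j\notin I}(1-\pi_j)\psi\ne0 .$$

Then $\prod_{j\in I}c^+(e_j)\psi'$ is a nonzero vector of $\mathcal L\cap\mathcal K^+$. ∎

## 5. Proof of Theorem 3

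Lemma 13 below gives

$$\int_{\mathbb R}|\langle f_t,h\rangle|\,dt\le\kappa\|f\|_{H^1}\|h\|_{H^1},\qquad\kappa=C_0(1+m^*),$$

with an absolute constant $C_0$. We assume $\eta:=|g|\kappa\Lambda\le1/3$.

Let $\mathfrak F$ be the set of fields $F=d^\#(f)$ with $\|f\|_{H^1}\le1$, and write $F_r=d^\#(f_r)$. By (H3), for $F\in\mathfrak F$,

$$i[V,F_r]=\sum_\alpha z_\alpha(r)\,Y_\alpha Y'_\alpha,\qquad\sum_\alpha\int_{\mathbb R}|z_\alpha(r)|\,dr\le\eta. \tag{15}$$

Here the $z_\alpha$ are scalar functions, and $Y_\alpha,Y'_\alpha\in\mathfrak F$ are of the two types among $a,b,c$ other than that of $F$.

**Step 1: domains.** If $F$ is bosonic, the operator (15) is bounded and purely fermionic. So $F^+-F$ extends to a bounded operator $K_F$ of norm at most $\eta$.

Summing (7) over a bosonic basis gives

$$\|N_W^{1/2}\psi_t\|\le\|N_W^{1/2}\psi\|+|g|\Lambda|t|\,\|\psi\|.$$

Hence $\mathcal D=D(N_W^{1/2})$ is invariant under $e^{-itH}$. By density, (2), (7) and their analogues for creators extend to $\psi\in\mathcal D$.

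**Step 2: vectors on which the Bose annihilators are bounded.** Let $\mathcal S\subset\mathcal D$ be the set of vectors

$$e^{-it_kH}B_k\cdots e^{-it_1H}B_1(\xi_h\otimes\phi),\qquad k\ge1,\quad t_j\ge0 .$$

Here the $B_j$ are contractions on the fermionic factor, $\phi$ is a fermionic unit vector, and $\xi_h$ is a normalised coherent state with parameter $\|h\|\le1$.

The set $\mathcal S$ is total and lies in the unit ball. It is invariant under fermionic contractions and under $e^{-itH}$ for $t\ge0$. Let $\mathcal C$ be its closed absolutely convex hull. We claim that

$$a(f)\mathcal S\subset(1+\eta)\mathcal C\qquad\text{whenever }\|f\|_{H^1}\le1. \tag{16}$$

To see this, move $a(f)$ to the right. It commutes with each $B_j$, and (7) gives

$$a(f_{-T})e^{-itH}=e^{-itH}a(f_{-T-t})+\int_0^te^{-irH}\,i[V,a(f_{-T-r})]\,e^{-i(t-r)H}\,dr .$$

By (15), each integral term is a superposition of elements of $\mathcal S$. At successive steps $T+r$ runs over disjoint intervals, so these terms have total weight at most $\eta$. In the remaining term the annihilator reaches $\xi_h$, where it produces a scalar of modulus at most one. This proves (16).

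**Step 3: a contraction.** By Theorem 2(2), $H$ has an eigenvector $\varphi$. Let $\Pi$ project onto $\Omega^+(\varphi\otimes\mathcal H)$. It is nonzero and commutes with $H$ and the asymptotic fields.

For an operator $T$ that is defined on $\mathcal D$ together with its adjoint, put

$$\delta_T(u,v)=\langle\Pi u,Tv\rangle-\langle T^*u,\Pi v\rangle,\qquad u,v\in\mathcal D .$$

For $F\in\mathfrak F$ we have $\delta_F(u,v)=\langle u,D_Fv\rangle$ with $\|D_F\|\le2$. Indeed, $D_F=[\Pi,F]$ for fermions and $D_F=-[\Pi,K_F]$ for bosons. Set

$$x=\sup\{|\langle u,D_Fv\rangle|:\ u,v\in\mathcal S,\ F\in\mathfrak F\}\le2 .$$

The supremum is unchanged if $\mathcal S$ is replaced by $\mathcal C$.

Since $\Pi$ commutes with $H$ and $F^+$, (2) and (15) give

$$\delta_F(u,v)=-\sum_\alpha\int_0^\infty z_\alpha(r)\,\delta_{Y_\alpha Y'_\alpha}(u_r,v_r)\,dr. \tag{17}$$

Let $Y\in\mathfrak F$ be fermionic, and let $Y'\in\mathfrak F$ be fermionic or a Bose annihilator. Then

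$$\delta_{YY'}(u,v)=\langle u,D_YY'v\rangle+\langle Y^*u,D_{Y'}v\rangle .$$

By (16), this has modulus at most $(2+\eta)x$ for $u,v\in\mathcal S$. The same bound holds when $Y'$ is a Bose creator, because $\delta_{T^*}(v,u)=-\overline{\delta_T(u,v)}$.

Since $u_r,v_r\in\mathcal S$ for $r\ge0$, (17) yields

$$x\le\eta(2+\eta)x\le\tfrac79x .$$

Hence $x=0$, and every $D_F$ vanishes.

So $\Pi$ commutes with the Fermi fields for a dense set of test functions. Since $\mathcal D$ is a core for the self-adjoint Bose fields, $\Pi$ also commutes with the corresponding Weyl operators. The Fock representation is irreducible, so $\Pi=1$.

Thus $\mathcal K^+=\mathbb C\varphi$ and $\Omega^+$ is unitary. It intertwines $e+H_0$ with $H$, where $H\varphi=e\varphi$, and so $e=E$. ∎

## 6. Two one-particle lemmas

**Lemma 12.** *Each of (H1), (H3) and $G\in H^{s}(\mathbb R^9)$ with $s>1$ implies (H2).*

*Proof.* In the variable $y$, the operator $\zeta(\omega)$ is convolution with a Schwartz function. Therefore

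$$\|1_{|y|>r}\zeta(\omega)K\|\le C\|1_{|y|>r/2}K\|+C\langle r\rangle^{-2}\|K\|,$$

which settles (H1). Also, (H3) implies $G\in H^s(\mathbb R^9)$. It remains to treat that case, and we may assume $1<s<3/2$.

Let $\theta$ be smooth, radial and zero near $p=0$. Suppose that $\theta$ has compact support, or that $m=0$ and $\theta=1$ near infinity. Direct differentiation shows that $f\mapsto U\theta f$ is bounded from $H^j(\mathbb R^3)$ to $H^j(\mathbb R;\mathfrak k)$ for $j=0,2$. By interpolation,

$$\|\langle y\rangle^sU\theta f\|\le C\|f\|_{H^s}.$$

This handles the massive species, and the massless species away from $p=0$.

Let $m=0$, and decompose the remaining region with cut-offs $\chi_k(p)=\chi(2^kp)$, $k\ge1$, where $\chi$ is radial and supported in an annulus. Since $\dot H^s(\mathbb R^3)\subset H^s_{\rm loc}$ for $s<3/2$, we have $\|\langle y\rangle^sU\chi f\|\le C\|f\|_{\dot H^s}$. Scaling gives

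$$\|\langle2^{-k}y\rangle^sU\chi_kf\|\le C2^{-ks}\|f\|_{\dot H^s}.$$

Hence $\int_0^\infty\|1_{|y|>r}U\chi_kf\|\,dr\le C2^{-k(s-1)}\|f\|_{H^s}$, which is summable in $k$.

The weighted bounds extend to Hilbert-space-valued $f$. They therefore apply to each variable of each kernel. ∎

**Lemma 13.** *For a species of mass $m\ge0$,*

$$\int_{\mathbb R}|\langle f_t,h\rangle|\,dt\le C_0(1+m)\|f\|_{H^1}\|h\|_{H^1}.$$

*Proof.* Take a smooth radial partition $\sum_{k\ge0}\chi_k^2=1$ of $\mathbb R^3\setminus\{0\}$, with bounded overlap and $|\nabla\chi_k|\le C/|p|$. Let $\chi_0$ be supported in $|p|\gtrsim1$, and $\chi_k$ in $|p|\sim2^{-k}$ for $k\ge1$. Put

$$\beta_k(f)^2=\int_{\operatorname{supp}\chi_k}\big(|f|^2+|\nabla f|^2+|p|^{-2}|f|^2\big)\,dp .$$

Hardy's inequality gives $\sum_k\beta_k(f)^2\le C\|f\|_{H^1}^2$.

We have

$$\partial_\omega Uf=U\Big[\frac{\omega}{|p|}\partial_{|p|}f+\frac12\Big(\frac{\omega}{|p|^2}+\frac1\omega\Big)f\Big].$$

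So $F_k=U\chi_kf$ satisfies $\|F_k\|\le C2^{-k}\beta_k(f)$ and $\|yF_k\|\le C(1+m)2^k\beta_k(f)$. In the $y$-representation it follows that

$$\|F_k\|_{L^1(dy;\mathfrak k)}\le C\big(\|F_k\|\,\|yF_k\|\big)^{1/2}\le C(1+m)^{1/2}\beta_k(f).$$

Since $e^{-it\omega}$ is translation in $y$,

$$\int_{\mathbb R}|\langle\chi_kf_t,\chi_kh\rangle|\,dt\le C(1+m)\beta_k(f)\beta_k(h).$$

Sum over $k$ and apply Cauchy–Schwarz. ∎
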